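# Context-free ordinals via derived sets

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Ésik and Iván that every scattered context-free language has Hausdorff rank below $\omega^\omega$. Reading words as real numbers, we show that each power $\omega^m$ not exceeding the rank of the language is the rank of one of the nonterminals. Counting nonterminals then gives the theorem, with the sharp bound $\omega^{n-1}$ for a grammar in Greibach normal form with $n$ nonterminals.

## 1 Introduction

A language over a linearly ordered alphabet is itself linearly ordered by the lexicographic order, and one may ask how complicated this ordering can be when the language is context-free. Bloom and Ésik [1, 2, 3] showed that all ordinals below $\omega^{\omega^\omega}$ occur, and that scattered deterministic context-free languages have Hausdorff rank below $\omega^\omega$. Ésik and Iván [8] removed the assumption of determinism, and so proved that no larger ordinal occurs. Later work on arbitrary context-free languages [5] and on one-counter languages [11] builds on their results.

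The proof in [8], the only one we know of, has two parts. The first develops markings of trees in order to estimate the ranks of unions and concatenations. The second is an induction over the strong components of a grammar. It depends on a structure theorem of Ésik [7], which describes the recursive derivations of a grammar for a scattered language in terms of conjugates of primitive words.

In this note the second part, including the structure theorem, is replaced by the pigeonhole principle, and the first part is reduced to elementary properties of accumulation points on the real line. The rank bound uses only two outside results: Hausdorff's theorem, which is needed to define the rank, and the Greibach normal form.

Several ingredients have earlier sources. The idea of counting indecomposable ranks is due to Delhommé [6], who used it for tree-automatic ordinals, and Huschenbett [10] extended it to tree-automatic linear orderings. The link between Hausdorff rank and derived sets in Proposition 2 is folklore, and versions for trees appear in [12] and [8, Proposition 4]. The upper bound in Proposition 3 is [8, Corollary 9]. We reprove it by an argument in the spirit of the formula of Boasson and Nivat [4] for the adherence of a product. Our contribution is Proposition 4, which makes Delhommé's counting work for context-free grammars.

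## 2 Linear orderings

All linear orderings and ordinals below are countable. A linear ordering is *scattered* if the rationals do not embed into it. For ordered sums and ordinal arithmetic we refer to [13]. We recall that a finite sum of ordinals less than $\omega^\alpha$ is less than $\omega^\alpha$.

We use the same rank as [8]. Let $H_0$ be the class of finite linear orderings, including the empty one. For $\alpha>0$, let $H_\alpha$ consist of the finite sums of orderings of the form $\sum_{i\in\mathbb Z}P_i$, with each $P_i$ in $\bigcup_{\beta<\alpha}H_\beta$. These classes are taken up to isomorphism, and they increase with $\alpha$. Hausdorff's theorem (see [13, Chapter 5]) says that their union is the class of scattered orderings. The *rank* $\mathrm r(P)$ is the least $\alpha$ with $P\in H_\alpha$. If $P$ is not scattered we put $\mathrm r(P)=\infty$, where $\infty$ exceeds every ordinal and any sum involving $\infty$ equals $\infty$.

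### 2.1 Lexicographic orderings

For words $u,v$ over a finite ordered alphabet $\Sigma$, we write $u<_{\mathrm{lex}}v$ if $u$ is a proper prefix of $v$, or if $u$ has the smaller letter at the first position where the two words differ. The rank and the order type of a language always refer to this order.

Rename the letters, in order, so that $\Sigma=\{1,\dots,q-1\}$, and read words as fractions in base $q$:
$$[a_1\cdots a_k]=\sum_{i=1}^k a_iq^{-i}\in[0,1).$$
Since the digit $0$ is not used, $u<_{\mathrm{lex}}v$ holds iff $[u]<[v]$. Moreover,
$$[uv]=[u]+q^{-|u|}[v].\tag{1}$$

*From here on we identify each word $u$ with the number $[u]$.* A language is then a bounded set of reals with its usual order. By (1), the language $uL$ is a scaled and translated copy of $L$, contained in the interval of length $q^{-|u|}$ with left endpoint $u$.

## 3 Derived sets

In this section we express the rank in terms of accumulation points.

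For a bounded set $A\subseteq\mathbb R$, let $A^{(0)}$ be the closure of $A$, let $A^{(\alpha+1)}$ be the set of accumulation points of $A^{(\alpha)}$, and let $A^{(\lambda)}=\bigcap_{\alpha<\lambda}A^{(\alpha)}$ for limit ordinals $\lambda$. These *derived sets* are compact and decrease with $\alpha$, and $A^{(1)}$ is the set of accumulation points of $A$. They commute with scaling and translation, and $(A^{(\beta)})^{(\gamma)}=A^{(\beta+\gamma)}$. We also need the following standard properties.

**Fact 1** *Let $A,B\subseteq\mathbb R$ be bounded.*

i) *$(A\cup B)^{(\alpha)}=A^{(\alpha)}\cup B^{(\alpha)}$. In particular, $A\subseteq B$ implies $A^{(\alpha)}\subseteq B^{(\alpha)}$.*

ii) *For $\alpha>0$, the set $A^{(\alpha)}$ is empty iff $A^{(\beta)}$ is finite for some $\beta<\alpha$.*

iii) *If $U$ is open and $A\cap U$ is covered by finitely many bounded sets whose $\alpha$th derived sets are empty, then $A^{(\alpha)}\cap U=\emptyset$.*

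**Proof.** Part i) follows by induction on $\alpha$, using at limits that derived sets decrease. Part ii) holds because a compact set has no accumulation point iff it is finite, and a chain of nonempty compact sets has nonempty intersection. In iii), part i) gives $A^{(\alpha)}=(A\setminus U)^{(\alpha)}$, which lies in the closed set $\mathbb R\setminus U$. ∎

**Proposition 2** *For a countable bounded set $A\subseteq\mathbb R$, we have $\mathrm r(A)\le\alpha$ iff $A^{(\alpha)}$ is finite.*

**Proof.** We use induction on $\alpha$, the case $\alpha=0$ being clear. Let $\alpha>0$. By the induction hypothesis and Fact 1 ii), every countable bounded set $B$ satisfies
$$\mathrm r(B)<\alpha\iff B^{(\alpha)}=\emptyset.\tag{2}$$

Suppose that $\mathrm r(A)\le\alpha$. By Fact 1 i), we may assume that $A$ is a single nonempty sum $\sum_{i\in\mathbb Z}A_i$ of subsets of rank less than $\alpha$. For any $x<y$ in $A$, the interval $(x,y)$ meets only finitely many $A_i$, so it misses $A^{(\alpha)}$ by (2) and Fact 1 iii). Hence $A^{(\alpha)}\subseteq\{\inf A,\sup A\}$.

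Conversely, suppose that $A^{(\alpha)}$ is finite. Cutting at its points, we write $A$ as a finite sum of singletons and sets $A\cap(x,y)$, where $(x,y)$ misses $A^{(\alpha)}$. For each such interval choose an increasing sequence $(t_i)_{i\in\mathbb Z}$ in $(x,y)$ with infimum $x$ and supremum $y$, and let $A_i=A\cap[t_i,t_{i+1})$. Then $A_i^{(\alpha)}\subseteq A^{(\alpha)}\cap[t_i,t_{i+1}]=\emptyset$, so $\mathrm r(A_i)<\alpha$ by (2). Thus $A\cap(x,y)=\sum_{i\in\mathbb Z}A_i$ belongs to $H_\alpha$, and therefore so does $A$. ∎

Note that (2) is now available for every $\alpha>0$. Also, by Fact 1 i), the rank of a finite union of languages is the maximum of their ranks.

## 4 Concatenation

Next we compare the rank of a product with the ranks of its factors.

**Proposition 3** *For nonempty languages $K,L\subseteq\Sigma^*$,*
$$\max\{\mathrm r(K),\mathrm r(L)\}\le\mathrm r(KL)\le\mathrm r(L)+\mathrm r(K).$$

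**Proof.** The language $KL$ is the union of the copies $uL$ of $L$, for $u\in K$. Hence $\mathrm r(L)\le\mathrm r(KL)$, with equality when $K$ is finite. We may therefore assume that $K$ is infinite, so that $K$ and $KL$ have nonzero rank.

The lengths of distinct words $u_1,u_2,\dots$ tend to infinity. So by (1), for any words $v_1,v_2,\dots$ and any real $z$,
$$u_n\to z\iff u_nv_n\to z.\tag{3}$$

Taking all $v_n$ equal to a fixed word of $L$, we get $K^{(1)}\subseteq(KL)^{(1)}$. Hence $K^{(1+\gamma)}\subseteq(KL)^{(1+\gamma)}$ for all $\gamma$. Every nonzero ordinal has the form $1+\gamma$, so Proposition 2 gives $\mathrm r(K)\le\mathrm r(KL)$.

For the upper bound we may assume that both languages are scattered, say $\mathrm r(L)=\beta$ and $\mathrm r(K)=1+\gamma$. Let $z\notin K^{(1)}$. Some neighbourhood of $z$ meets $uL$ for only finitely many $u\in K$, since otherwise (3) would give distinct words of $K$ converging to $z$. Each $(uL)^{(\beta+1)}$ is empty, so $z\notin(KL)^{(\beta+1)}$ by Fact 1 iii). Thus $(KL)^{(\beta+1)}\subseteq K^{(1)}$, and consequently
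$$(KL)^{(\beta+1+\gamma)}\subseteq K^{(1+\gamma)}.$$
The set on the right is finite, so $\mathrm r(KL)\le\beta+1+\gamma=\mathrm r(L)+\mathrm r(K)$. ∎

## 5 Scattered context-free languages

A context-free grammar is in *Greibach normal form* if each production has the form $X\to aX_1\cdots X_k$, where $a$ is a letter, $k\ge0$, and the $X_i$ are nonterminals. For every context-free language $L$, some grammar of this form generates $L\setminus\{\varepsilon\}$, where $\varepsilon$ is the empty word [9]. We write $S$ for the start symbol and $L(X)$ for the language generated from a nonterminal $X$. The *rank of $X$* is $\mathrm r(L(X))$.

The following observation is the heart of the proof.

**Proposition 4** *Let $L$ be generated by a grammar in Greibach normal form, and let $\alpha=\omega^m$ for an integer $m\ge0$. If $L^{(\alpha)}$ has an isolated point, then some nonterminal has rank exactly $\alpha$.*

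**Proof.** Let $z$ be an isolated point of $L^{(\alpha)}$. Choose an integer $d\ge1$ such that all other points of $L^{(\alpha)}$ are at distance more than $q^{-d}$ from $z$.

There are finitely many leftmost derivations of $d$ steps from $S$. Each ends in some $uX_1\cdots X_k$, where $u$ is a terminal word of length $d$. Hence $L$ is the union of its finitely many words shorter than $d$ and finitely many languages of the form
$$M=uL(X_1)\cdots L(X_k),\qquad |u|=d.$$
By Fact 1 i), we have $z\in M^{(\alpha)}$ for one such $M$. Since $M\subseteq L$ and $M$ has diameter at most $q^{-d}$, it follows that $M^{(\alpha)}=\{z\}$. So $\mathrm r(M)=\alpha$ by Proposition 2 and (2).

In particular $M$ is infinite, so $k\ge1$ and no $L(X_i)$ is empty. Let $\alpha_i$ be the rank of $X_i$. Repeated use of Proposition 3 gives
$$\max_i\alpha_i\le\omega^m\le\alpha_k+\dots+\alpha_1.$$
A finite sum of ordinals less than $\omega^m$ is less than $\omega^m$, so some $\alpha_i$ equals $\omega^m$. ∎

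**Theorem 5** *Every scattered context-free language $L$ satisfies $\mathrm r(L)<\omega^\omega$. More precisely, if $L\setminus\{\varepsilon\}$ is generated by a grammar in Greibach normal form with $n$ nonterminals, then $\mathrm r(L)\le\omega^{n-1}$.*

**Proof.** Removing $\varepsilon$ does not change the rank, so assume that $L=L(S)$. If $0<\alpha\le\mathrm r(L)$, then $L^{(\alpha)}$ is nonempty by (2). It must have an isolated point, for otherwise all later derived sets would equal it, whereas $L^{(\mathrm r(L)+1)}=\emptyset$.

Suppose that $\mathrm r(L)>\omega^{n-1}$. By Proposition 4, each of $\omega^0,\omega^1,\dots,\omega^{n-1}$ is the rank of a nonterminal, and the rank of $S$ is larger than all of these. This requires $n+1$ nonterminals, a contradiction. ∎

We now derive the description of the *context-free ordinals*, that is, the order types of well-ordered context-free languages. The existence part is due to Bloom and Ésik [1, 2], and we include a construction for completeness.

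**Example 6** Over the letters $a<b$, consider the productions
$$X_0\to a\mid bX_0,\qquad X_{i+1}\to a\mid bX_{i+1}X_i.$$
The language $L_i=L(X_i)$ needs only the nonterminals $X_0,\dots,X_i$. We have $L_0=b^*a$, of order type $\omega$, and $L_{i+1}=\bigcup_{j\ge0}b^jaL_i^j$. By induction, no word of $L_i$ is a proper prefix of another, so words of $L_i^j$ are compared factor by factor. Thus if $L_i$ has order type $\tau$, then $L_{i+1}$ has order type $\sum_{j<\omega}\tau^j=\tau^\omega$. Hence $L_i$ has order type $\omega^{\omega^i}$.

**Corollary 7** *The context-free ordinals are exactly the ordinals below $\omega^{\omega^\omega}$.*

**Proof.** We first check by induction that a well-ordering in $H_\alpha$ has order type less than $\omega^{\alpha+1}$. This is clear for $\alpha=0$. For $\alpha>0$, consider a well-ordered sum $\sum_{i\in\mathbb Z}P_i$ with all $\mathrm r(P_i)<\alpha$. The indices of the nonempty summands are bounded below, and each summand has type less than $\omega^\alpha$, so the sum has type at most $\omega^\alpha$. A finite sum of such orderings has type less than $\omega^{\alpha+1}$. By Theorem 5, it follows that every context-free ordinal is below $\omega^{\omega^\omega}$.

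Conversely, an ordinal below $\omega^{\omega^\omega}$ is below some $\omega^{\omega^i}$, so it is the order type of $\{w\in L_i:w<_{\mathrm{lex}}v\}$ for some $v\in L_i$. This is the intersection of $L_i$ with a regular language, and is therefore context-free. ∎

The first paragraph of this proof also shows that $\mathrm r(L_{n-1})\ge\omega^{n-1}$. So the bound in Theorem 5 is attained for every $n\ge1$.

## 6 Conclusion

The theorem of Ésik and Iván holds because each of the ranks $1,\omega,\omega^2,\dots$ that a scattered language reaches requires a nonterminal of its own. No information about the recursive structure of the grammar is needed.

Proposition 4 does not assume that the language is scattered, and so it also bounds the scattered intervals of an arbitrary context-free language. Let $L$ be generated by a grammar in Greibach normal form with $n$ nonterminals. For some $\alpha\in\{\omega^0,\dots,\omega^n\}$ the set $L^{(\alpha)}$ has no isolated point, so $L^{(\gamma)}=L^{(\alpha)}$ for all $\gamma\ge\alpha$. Given a nonempty scattered interval $I$ of $L$, take $\gamma\ge\alpha$ with $I^{(\gamma)}=\emptyset$. By Fact 1 iii), the real interval $(\inf I,\sup I)$ misses $L^{(\gamma)}=L^{(\alpha)}$. Hence $I^{(\alpha)}$ has at most two points, and $\mathrm r(I)\le\omega^n$. A uniform bound of this kind is the main step in the proof by Carayol and Ésik [5] that every context-free language has finite condensation rank below $\omega^\omega$.
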